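\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dv}{div}


\title[Degree bounds for invariant algebraic surfaces]
{Degree bounds for invariant algebraic surfaces\\ from the Euler--Jacobi formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kruff, Llibre, Pantazi and Walcher bounded the degrees of semi--invariants of complex polynomial vector fields whose stationary points at infinity satisfy a nonresonance condition, called property E. We give a short, self-contained proof of their bounds, in arbitrary dimension and in dimension three. Inserting cofactors into the Euler--Jacobi formula expresses a product of degrees as a sum over the stationary points at infinity, and property E makes every term equal to $0$ or $1$. The theorems of Jouanolou and Carnicer are not needed, and property E is the only hypothesis of the degree bounds that remains. For a vector field of degree $m$ in dimension three, the degrees of all irreducible semi--invariants add up to at most $m+2$.

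{\bf AMS classification (2010):} 34A05, 34C45, 37F75, 32A27.
\end{abstract}

\maketitle

\section{Introduction}
Let
\begin{equation}\label{ode}
\dot x=f(x)=f^{(0)}(x)+\cdots+f^{(m)}(x),\qquad x\in\C^n,\quad n\geq2,
\end{equation}
be a polynomial differential equation of degree $m\geq1$, split into homogeneous parts. Write $p=f^{(m)}$ and $X_f=\sum f_k\,\partial/\partial x_k$. A nonconstant polynomial $\phi$ that satisfies $X_f(\phi)=\lambda\phi$ for a polynomial $\lambda$ is a {\it semi--invariant} with {\it cofactor} $\lambda$. The zero sets of semi--invariants are the invariant algebraic hypersurfaces of \eqref{ode}.

The question of bounding their degrees goes back to Poincar\'e. In the plane it was answered by Cerveau and Lins Neto \cite{CLN} for nodal curves, by Carnicer \cite{Car} in the absence of dicritical points, and by Walcher \cite{Wal} under a condition at infinity. Kruff, Llibre, Pantazi and Walcher \cite{KLPW} carried the last approach to higher dimensions. They impose property E (Definition \ref{defE} below) and a further property S, which asks that every proper homogeneous invariant variety of $p$ of positive dimension contain an invariant line. Their main results are the bound
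\[
r_1\cdots r_{n-1}\leq N:=1+m+\cdots+m^{n-1}=\frac{m^n-1}{m-1}
\]
for the degrees of $n-1$ irreducible, pairwise relatively prime semi--invariants, and a finiteness theorem with degree bounds in dimension three. The first rests on property S and on intersection multiplicities. The second also uses a theorem of Jouanolou \cite{Jou}, Carnicer's theorem, and a reduction of $p$ to a planar vector field, which is assumed to have no stationary points at infinity.

The purpose of this note is to obtain both results from one identity (Proposition \ref{count}). The cofactors, together with the divergence, partition the $n-1$ eigenvalues along the hyperplane at infinity at each stationary point there. The Euler--Jacobi formula for the map $p(x)-x$ then turns a product of degrees into a number of stationary points. Theorems \ref{t1}--\ref{t4} below contain Theorems 1--4 and Corollary 1 of \cite{KLPW}, without property S and without the assumption on the reduction. No statement of \cite{KLPW} is used. Beyond basic algebra and function theory we need the Poincar\'e--Dulac normal form, B\'ezout's count of the zeros of $p(x)-x$, and the Euler--Jacobi formula, whose short proof is included.

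The ingredients have precedents. The local structure in Lemmas \ref{local} and \ref{partition} is that of \cite{Wal} and \cite[Lemmas 2, 3, 6]{KLPW}. We shorten its proof by applying twice the comparison of lowest order terms known as the Lagutinskii--Levelt procedure \cite{MNS}. Lemma \ref{residue} is a formula of Baum--Bott type. Such relations between the eigenvalues of a homogeneous vector field are due to Guillot \cite{Gui}, and Przybylska \cite{Prz} derived them, for gradient fields, by inserting powers of the divergence into the global residue theorem. Residues involving cofactors occur in Lehmann and Suwa \cite{LS}. The idea of reading a degree bound from the sign of a sum of indices is found in Soares \cite{Soa} and Brunella \cite{Bru}, and recently in \cite{CCLS}. For $n=3$ our identity includes the nodal case of the index formula used in \cite{Bru}, and Theorem \ref{t1}(b) has the form of the bound of Brunella and Mendes \cite{BM} for normal crossings. What we add is the observation that property E reduces one elementary residue sum to a count, from which the bounds of \cite{KLPW} follow directly.

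Section \ref{prep} contains three lemmas. Section \ref{general} treats arbitrary dimension, including Jacobi multipliers, and section \ref{three} treats dimension three. The Euler--Jacobi formula is proved in the Appendix.

\section{Preparations}\label{prep}
Throughout, $\phi_1,\ldots,\phi_s$ are irreducible, pairwise relatively prime semi--invariants of $f$. We denote by $r_i$ the degree of $\phi_i$, by $\psi_i$ its homogeneous part of degree $r_i$, and by $\mu_i$ the homogeneous part of degree $m-1$ of its cofactor $\lambda_i$. Note that $\deg\lambda_i\leq m-1$ and $X_p(\psi_i)=\mu_i\psi_i$. We also put
\begin{equation}\label{zero}
\mu_0=\dv p-\sum_{i=1}^s\mu_i,\qquad r_0=m+n-1-\sum_{i=1}^sr_i.
\end{equation}

\subsection{Formal semi--invariants}
We use the following condition on $\alpha=(\alpha_1,\ldots,\alpha_n)\in\C^n$:
\begin{equation}\label{star}
\text{if $0\neq k\in\Q^n$ and $k\cdot\alpha=0$, then the entries of $k$ are all positive or all negative.}
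\end{equation}
It implies that the $\alpha_j$ are nonzero and distinct. For an exponent vector $k$ let $|k|=\sum k_j$.

\begin{lemma}\label{local}
Let $X$ be a formal vector field in $n$ variables that vanishes at $0$ and whose eigenvalues satisfy \eqref{star}. There are formal coordinates $z_1,\ldots,z_n$ such that, for all power series $\rho\neq0$ and $\kappa$ with $X(\rho)=\kappa\rho$,
\[
\rho=z^k\cdot\text{unit}\quad\text{and}\quad\kappa(0)=k\cdot\alpha
\]
for some $k$. If $\rho$ is a squarefree polynomial in the original coordinates, then all $k_j\leq1$.
\end{lemma}
\begin{proof}
By the Poincar\'e--Dulac theorem \cite[Chapter 5]{Arn} there are coordinates in which $X(z_j)-\alpha_jz_j$ contains only monomials $z^a$ with $|a|\geq2$ and $a\cdot\alpha=\alpha_j$. By \eqref{star} these have $a_j>1$, so $z_j$ divides $X(z_j)$. After dividing $\rho$ by a monomial, it therefore suffices to show that $\rho(0)\neq0$ and $\kappa(0)=0$ when no $z_j$ divides $\rho$.

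Let $z^a$ be a monomial of least degree in $\rho$. Its coefficient in $X(\rho)=\kappa\rho$ gives $a\cdot\alpha=\kappa(0)$. Suppose that $a_j>0$. Restrict the equation to the invariant hyperplane $z_j=0$, on which $\rho$ is not zero. The same reasoning gives a monomial $z^b$ of $\rho$ with $b_j=0$ and $b\cdot\alpha=\kappa(0)$. By \eqref{star} all entries of $b-a$ are negative, so $|b|<|a|$, which is absurd. Hence $a=0$, as required.

If $\rho$ is a squarefree polynomial, then $\rho$ and its partial derivatives have no common factor, so the local ring at $0$ modulo these polynomials has dimension at most $n-2$. Completion preserves dimension \cite[Corollary 11.19]{AM}. Thus they cannot all be divisible by $z_j$, as they would be if $k_j\geq2$.
\end{proof}

\subsection{Stationary points at infinity}
Given $v\neq0$, choose linear coordinates with $v=(1,0,\ldots,0)$ and substitute $x=(1,y)/t$, where $y=(y_2,\ldots,y_n)$. With $g(y,t)=t^mf(x)$, the {\it Poincar\'e transforms} of $f$ and $\phi_i$ are
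\[
f^*=(g_2-y_2g_1,\ \ldots,\ g_n-y_ng_1,\ -tg_1),\qquad \phi_i^*=t^{r_i}\phi_i(x).
\]
Since $f^*$ is $t^{m-1}f$ in the new coordinates,
\begin{equation}\label{cof}
X_{f^*}(t)=-g_1t,\qquad X_{f^*}(\phi_i^*)=\bigl(t^{m-1}\lambda_i(x)-r_ig_1\bigr)\phi_i^*.
\end{equation}
At $t=0$ the polynomials $g$, $\phi_i^*$ and $t^{m-1}\lambda_i(x)$ reduce to $p(1,y)$, $\psi_i(1,y)$ and $\mu_i(1,y)$.

The origin is stationary for $f^*$ exactly when $p(v)=\gamma v$ for some $\gamma\in\C$. We then call $\C v$ an {\it invariant line}; these lines are the stationary points at infinity. The matrix $Df^*(0)$ is block triangular. Its eigenvalues are $\alpha_n=-\gamma$ and the eigenvalues $\alpha_1,\ldots,\alpha_{n-1}$ of $Dp(v)-\gamma I$ on $\C^n/\C v$. As $Dp(v)v=m\gamma v$, it follows that
\begin{equation}\label{eig}
Dp(v)\ \text{ has the eigenvalues }\ m\gamma,\ \gamma+\alpha_1,\ \ldots,\ \gamma+\alpha_{n-1}.
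\end{equation}

\begin{definition}[\cite{KLPW}]\label{defE}
The vector field $f$ has {\em property E} if, at each invariant line, either $\alpha_1,\ldots,\alpha_n$ are linearly independent over $\Q$, or they span a $\Q$-vector space of dimension $n-1$ and satisfy a linear relation with positive integer coefficients.
\end{definition}
Property E implies \eqref{star} at each invariant line. It depends only on $p$, so it passes from $f$ to $p$.

\begin{lemma}\label{partition}
Let $f$ have property E and let $\C v$ be an invariant line. There are a partition of $\{1,\ldots,n-1\}$ into possibly empty sets $S_0,\ldots,S_s$ and formal coordinates $z_1,\ldots,z_{n-1}$ at $y=0$ such that
\begin{align}
\psi_i(1,y)&=\text{unit}\cdot\prod_{j\in S_i}z_j &&(1\leq i\leq s),\label{nc}\\
\mu_i(v)-r_i\gamma&=\sum_{j\in S_i}\alpha_j &&(0\leq i\leq s).\label{val}
\end{align}
In particular, for $i\geq1$ the set $S_i$ is nonempty exactly when $\psi_i(v)=0$.
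\end{lemma}
\begin{proof}
Apply Lemma \ref{local} to $f^*$. By \eqref{cof}, each of $t,\phi_1^*,\ldots,\phi_s^*$ is a monomial times a unit. For $t$ the monomial is $z_n$, because $t$ has order one and its cofactor takes the value $\alpha_n$ at $0$. The polynomial $t\phi_1^*\cdots\phi_s^*$ is squarefree, since homogenizing and dehomogenizing create no multiple factors. Hence the monomial of $\phi_i^*$ is $\prod_{j\in S_i}z_j$, with disjoint sets $S_i\subseteq\{1,\ldots,n-1\}$. Setting $t=0$ gives \eqref{nc}, and evaluating the cofactor in \eqref{cof} at $0$ gives \eqref{val} for $i\geq1$.

Let $S_0$ consist of the remaining indices. By \eqref{eig} we have $\dv p(v)=(m+n-1)\gamma+\alpha_1+\cdots+\alpha_{n-1}$. With \eqref{zero} this gives \eqref{val} for $i=0$.
\end{proof}

\subsection{A residue identity}
Let $F:\C^n\to\C^n$ be a polynomial map of degree $m$ whose highest degree part vanishes only at $0$ and whose zeros are simple. By B\'ezout's theorem $F$ has $m^n$ zeros. The {\it Euler--Jacobi formula} (see \cite[Chapter 5]{GH} or the Appendix) states that
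\begin{equation}\label{EJ}
\sum_{F(u)=0}\frac{G(u)}{\det DF(u)}=0\qquad\text{for every polynomial $G$ with $\deg G<n(m-1)$.}
\end{equation}

\begin{lemma}\label{residue}
Let $f$ have property E. Then there are exactly $N$ invariant lines. For any forms $b_1,\ldots,b_{n-1}$ of degree $m-1$ and constants $c_1,\ldots,c_{n-1}$,
\begin{equation}\label{key}
\sum_{\C v}\frac{(b_1(v)-c_1\gamma)\cdots(b_{n-1}(v)-c_{n-1}\gamma)}{\alpha_1\cdots\alpha_{n-1}}=c_1\cdots c_{n-1},
\end{equation}
where the sum runs over the invariant lines.
\end{lemma}
\begin{proof}
By homogeneity, each term is independent of the choice of $v$ on its line. Let $m\geq2$ and $F(x)=p(x)-x$. Since $\gamma$ is never zero, $p$ vanishes only at $0$. The zeros of $F$ are the origin, where $\det DF=(-1)^n$, and the $m-1$ points with $\gamma=1$ on each invariant line. At the latter, $\det DF=(m-1)\alpha_1\cdots\alpha_{n-1}\neq0$ by \eqref{eig}. So there are $(m^n-1)/(m-1)$ lines. Now apply \eqref{EJ} to $G=\prod(b_k-c_k)$. The origin contributes $-c_1\cdots c_{n-1}$, and the other zeros contribute the left side of \eqref{key}.

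If $m=1$, then $p$ has $n$ distinct eigenvalues by \eqref{eig}, hence $n$ invariant lines. In this case \eqref{key} is Lagrange's interpolation formula, with these eigenvalues as nodes, for the coefficient of $T^{n-1}$ in $\prod(b_k-c_kT)$.
\end{proof}

\section{Invariant hypersurfaces in arbitrary dimension}\label{general}
\subsection{Degree bounds for semi--invariants}
We fix the partition of Lemma \ref{partition} at each invariant line.

\begin{proposition}\label{count}
Let $f$ have property E.
\begin{enumerate}[(a)]
\item For distinct $i_1,\ldots,i_{n-1}\in\{0,\ldots,s\}$, the product $r_{i_1}\cdots r_{i_{n-1}}$ equals the number of invariant lines at which $S_{i_1},\ldots,S_{i_{n-1}}$ are all nonempty.
\item Each of $\psi_1,\ldots,\psi_s$ vanishes on some invariant line.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Take $(b_k,c_k)=(\mu_{i_k},r_{i_k})$ in \eqref{key}. By \eqref{val}, the $k$-th factor in the numerator is the sum of the $\alpha_j$ with $j\in S_{i_k}$. If one of these sets is empty, the term is $0$. Otherwise we have $n-1$ disjoint nonempty subsets of a set with $n-1$ elements. They are its singletons, and the term is $1$.

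(b) Take $(b_k,c_k)=(\mu_i,r_i)$ for all $k$. The sum is $r_i^{n-1}\neq0$, so $S_i$ is nonempty at some line.
\end{proof}

\begin{theorem}\label{t1}
Let $f$ have property E.
\begin{enumerate}[(a)]
\item If $s\geq n-1$, then $r_1\cdots r_{n-1}\leq N$. More generally,
\[
\sum_{1\leq i_1<\cdots<i_{n-1}\leq s}r_{i_1}\cdots r_{i_{n-1}}\leq N.
\]
\item If $s\geq n-2$, then $r_1+\cdots+r_s\leq m+n-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Use Proposition \ref{count}(a). At each of the $N$ lines at most $n-1$ of the $S_i$ are nonempty, so the line is counted for at most one choice of indices. This proves (a). Moreover $r_0r_1\cdots r_{n-2}\geq0$, so $r_0\geq0$, which is (b).
\end{proof}

The next statement compares the semi--invariants of $f$ with those of $p$.

\begin{theorem}\label{t2}
Let $f$ have property E. Then $\psi_1\cdots\psi_s$ is a product of pairwise relatively prime irreducible homogeneous semi--invariants of $p$. Consequently, if $p$ has only finitely many of these up to constants, the sum of their degrees bounds $r_1+\cdots+r_s$, and hence $s$.
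\end{theorem}
\begin{proof}
The product is a homogeneous semi--invariant of $p$, and by the Leibniz rule so is each irreducible factor $\chi$. By Proposition \ref{count}(b), applied to $p$ and $\chi$, there is an invariant line $\C v$ with $\chi(v)=0$. At this line \eqref{nc} shows that $(\psi_1\cdots\psi_s)(1,y)$ is squarefree as a power series. It is therefore not divisible by $\chi(1,y)^2$.
\end{proof}

\subsection{Jacobi multipliers}
The function $(\phi_1^{d_1}\cdots\phi_s^{d_s})^{-1}$ is a {\it Jacobi multiplier} of $f$ when $\sum d_i\lambda_i=\dv f$.

\begin{theorem}\label{t3}
Let $f$ have property E, and let $\alpha_1,\ldots,\alpha_n$ be linearly independent over $\Q$ at one invariant line. If $(\phi_1^{d_1}\cdots\phi_s^{d_s})^{-1}$ is a Jacobi multiplier with rational $d_i$, then all $d_i=1$ and $r_1+\cdots+r_s=m+n-1$.
\end{theorem}
\begin{proof}
Put $d_0=0$. The terms of degree $m-1$ give $\sum_{i=0}^s(d_i-1)\mu_i=0$. By \eqref{val}, at each invariant line
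\[
c\gamma+\sum_{i=0}^s(d_i-1)\sum_{j\in S_i}\alpha_j=0,\qquad\text{where } c=\sum_{i=0}^s(d_i-1)r_i.
\]
The line with independent eigenvalues shows that $c=0$. By \eqref{star}, the relation is then trivial at every line. Proposition \ref{count}(b) now gives $d_1=\cdots=d_s=1$, and thus $r_0=-c=0$.
\end{proof}

\section{Dimension three}\label{three}
For $n=3$ the hypothesis of Theorem \ref{t1}(b) holds as soon as there is one semi--invariant.

\begin{theorem}\label{t4}
Let $f$ be a polynomial vector field of degree $m$ on $\C^3$ with property E.
\begin{enumerate}[(a)]
\item The degree of an irreducible homogeneous semi--invariant of $p$ is at most $m+1$.
\item Up to constants, $p$ has only finitely many irreducible homogeneous semi--invariants $\chi_1,\ldots,\chi_\ell$. They satisfy $\sum\deg\chi_i\leq m+2$ and
\[
\frac{\ell(\ell-1)}2\leq\sum_{i<j}\deg\chi_i\cdot\deg\chi_j\leq m^2+m+1.
\]
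\item Up to constants, $f$ has only finitely many irreducible semi--invariants, and their degrees add up to at most $m+2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statements (b) and (c) are Theorem \ref{t1}, applied to $p$ and to $f$. For (a) it remains to exclude an irreducible homogeneous semi--invariant $\chi$ of degree exactly $m+2$. Let $C$ be the projective curve $\chi=0$.

On $C$ both $x\cdot\nabla\chi$ and $p\cdot\nabla\chi$ vanish. So at the smooth points of $C$,
\[
x\times p(x)=h(x)\,\nabla\chi(x)
\]
with a scalar $h$. Both vectors are homogeneous of degree $m+1$, so $h$ is a holomorphic function on the smooth part of $C$.

The singular points of $C$ are finite in number, and the local flow of $p$ preserves the singular set of the cone $\chi=0$. Hence they are invariant lines. At such a point \eqref{nc} reads $\chi(1,y)=\text{unit}\cdot z_1z_2$, so the quadratic part of $\chi(1,y)$ is nondegenerate. Therefore $|\nabla\chi(1,y)|$ is at least a positive multiple of $|y|$ near $y=0$, while $x\times p(x)=O(|y|)$. Thus $h$ is bounded. It extends to the normalization of $C$, which is compact and connected, so $h$ is constant.

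The entries of $x\times p-h\nabla\chi$ vanish on $C$ and have smaller degree than $\chi$, so they are zero. Taking the scalar product with $x$ gives $h=0$. Then $x\times p=0$ and every line is invariant, contrary to Lemma \ref{residue}.
\end{proof}

\begin{remark}
The exclusion of degree $m+2$ is a direct proof, in our setting, of a fact due to Cerveau and Lins Neto \cite{CLN}: a nodal invariant curve of degree $m+2$ of a plane foliation of degree $m$ is reducible. It is needed only for statement (a).
\end{remark}

\section{Appendix}
For completeness we recall the standard proof of \eqref{EJ} with the Bochner--Martinelli kernel. Away from the zeros of $F$ consider the form
\[
\Omega=\frac{G}{|F|^{2n}}\sum_{j=1}^n(-1)^{j-1}\bar F_j\,d\bar F_1\wedge\cdots\wedge\widehat{d\bar F_j}\wedge\cdots\wedge d\bar F_n\wedge dx_1\wedge\cdots\wedge dx_n.
\]
It has type $(n,n-1)$, and it is closed because
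\[
\bar\partial\Omega=G\Bigl(\frac n{|F|^{2n}}-\frac{n\sum F_j\bar F_j}{|F|^{2n+2}}\Bigr)d\bar F_1\wedge\cdots\wedge d\bar F_n\wedge dx_1\wedge\cdots\wedge dx_n=0.
\]
Let $\beta$ be the form obtained for $F=\mathrm{id}$ and $G=1$. It is invariant under dilations. Its integral $K$ over the unit sphere is, by Stokes' theorem, a nonzero multiple of the volume of the ball.

Near a zero $u$ use $w=F(x)$ as coordinates. Then $\Omega=(G/\det DF)\,\beta$, so the integral of $\Omega$ over $|w|=\varepsilon$ tends to $K\,G(u)/\det DF(u)$ as $\varepsilon\to0$. By Stokes' theorem, $K$ times the sum in \eqref{EJ} equals the integral of $\Omega$ over any large sphere $|x|=R$. On this sphere $|F|$ is at least a positive constant times $R^m$. The integral is therefore $O(R^e)$, where
\[
e=\deg G+m+(n-1)(m-1)-2nm+(2n-1)=\deg G-n(m-1)<0.
\]
Letting $R\to\infty$ proves \eqref{EJ}.

\end{document}
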